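\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\providecommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of concentration of dimension]
{A short proof of the concentration of dimension in the Lagrange spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $k(x)$ be the best constant of Diophantine approximation of an irrational $x$. Moreira and Villamil showed that the sets $\{k<\eta\}$, $\{k\le\eta\}$ and $\{k=\eta\}$ have equal Hausdorff dimension whenever $\eta$ is a limit of interior points of the Lagrange spectrum, and that this dimension grows strictly across the interior of the spectrum. We give a short proof of their theorem which works directly with finite words of partial quotients and needs neither hyperbolic dynamics nor numerical estimates.
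\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Lagrange and Markov spectra record how well irrational numbers can be approximated by rationals, and how small indefinite binary quadratic forms can be on the integer lattice. The best constant of Diophantine approximation of $x\in\mathbb R\setminus\mathbb Q$ is
$$k(x)=\limsup_{q\to\infty}\ \frac{1}{q\,\min_{p\in\mathbb Z}\abs{qx-p}},$$
and its finite values form the \emph{Lagrange spectrum} $L$. The \emph{Markov spectrum} $M\supset L$ is the set of finite values of $1/\inf_{\mathbb Z^2\setminus\{0\}}\abs{f}$, where $f$ runs over the real binary quadratic forms of discriminant one. A general reference is \cite{CF}.

Perron \cite{P} expressed $k$ in terms of continued fractions. For $x=[a_0;a_1,a_2,\dots]$, one has
\begin{equation}\label{perron}
k(x)=\limsup_{j\to\infty}\lambda_j(x),\qquad
\lambda_j(x)=[0;a_{j-1},\dots,a_1]+a_j+[0;a_{j+1},a_{j+2},\dots].
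\end{equation}

Markov \cite{Ma} determined the part of the spectra below $3$; in particular $L\cap(-\infty,3)$ is countable. At the other end, Hall \cite{Hall} found a half-line inside $L$, and Freiman \cite{F} identified the largest one, $[c_F,\infty)$ with $c_F=4.5278\dots$

Moreira \cite{M} studied the function
$$D(\eta)=HD\bigl(k^{-1}((-\infty,\eta])\bigr),$$
where $HD$ is Hausdorff dimension. He proved that it is continuous, that it is unchanged if the closed half-line is replaced by the open one, and that $HD(L\cap(-\infty,\eta))=\min\{1,2D(\eta)\}$. Later, Matheus and Moreira \cite{MM} obtained $HD(M\setminus L)<1$ and deduced that the two spectra have the same interior.

In \cite{MV}, Moreira and Villamil showed that on the closure of this interior the dimension $D(\eta)$ is already attained by the level set $k^{-1}(\eta)$. They view pieces of the spectra as dynamical spectra of conservative horseshoes, decompose hyperbolic sets into transitive components, and connect the large components by shadowing. This relies on dimension formulas for dynamical spectra and on numerical covering estimates in two ranges of parameters. Villamil \cite{V} then developed the method for general conservative horseshoes and described, up to a countable set, the points of the spectrum where a positive dimension concentrates in this way.

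In this paper we give an elementary proof of the main theorem of \cite{MV}, which is the following.

\begin{theorem}[Moreira--Villamil]\label{main}
Let $T=\operatorname{int}(L)$, which is also $\operatorname{int}(M)$, and let $\eta\in\overline T$. Then
$$HD\bigl(k^{-1}((-\infty,\eta))\bigr)=HD\bigl(k^{-1}((-\infty,\eta])\bigr)=HD\bigl(k^{-1}(\eta)\bigr).$$
Moreover:
\begin{itemize}
\item if points of $T$ accumulate at $\eta$ from the left, then $D(t)<D(\eta)$ for all $t<\eta$;
\item if points of $T$ accumulate at $\eta$ from the right, then $D(t)>D(\eta)$ for all $t>\eta$.
\end{itemize}
In particular, $D$ is strictly increasing on $T$ and on every interval contained in $\overline T$.
\end{theorem}

The only facts about the spectra used in the proof are \eqref{perron} and the inclusion $T\subset(3,\infty)$, which follows from Markov's theorem. We work with $T=\operatorname{int}(L)$, quoting \cite{MM} only to identify it with $\operatorname{int}(M)$. We do not use the results of \cite{M}, so the first equality of the theorem is also proved anew.

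The idea is to compare the words that keep all $\lambda_j\le t$ in the best case with those that do so in every case. Words of the second kind can be concatenated freely, so nothing has to be connected. Since $\lambda_j$ is the sum of a left part and a right part, one can pass from the best case to the worst case one side at a time, by appending two digits and without raising $t$. The words for which this fails lie on trees that split into at most two branches, each at least five times shorter. These trees are negligible in dimension $1/2$ because $2<\sqrt5$.

Several ingredients come from earlier work. From \cite{MV} we keep the plan of discarding a part of dimension less than $1/2$ and of inserting prescribed words sparsely, and our alternative between wide and narrow words is a coarser form of the analysis of continuations made there. Placing a continuation between two admissible ones is a device of \cite{M} and \cite{MV}, and bounding a part of the spectra by a sum of thin Cantor sets appears in \cite{MM}. Trimming words down to a concatenable core is in the spirit of Climenhaga and Thompson \cite{CT}. The argument for strict monotonicity is a variant of the familiar loss of entropy on forbidding a word, see \cite[\S4.4]{LM}. What is new here is the one-side-at-a-time gluing at a fixed level $t$ (Lemma \ref{cap} and Corollary \ref{transfer}) and the resulting direct proof.

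\section{Preliminaries}

\subsection{Continued fractions and their intervals}

A \emph{word} is a finite, possibly empty, sequence $w=a_1\cdots a_n$ of positive integers, called its digits. We write $\abs w=n$ and $w^T=a_n\cdots a_1$, and we call a block of consecutive digits a \emph{factor}. Put
$$\psi_w(y)=[0;a_1,\dots,a_{n-1},a_n+y],\qquad I(w)=\psi_w([0,1]),$$
with $\psi_\emptyset(y)=y$. The map $\psi_w$ is strictly monotone on $[0,1]$ and $\psi_{vw}=\psi_v\circ\psi_w$. Thus $I(vw)\subset I(v)$. If neither of two words is a prefix of the other, their intervals have disjoint interiors.

\begin{lemma}\label{lengths}
For all words $v,w$ and digits $a\ge1$, $h\ge2$:
\begin{enumerate}
\item[(a)] $\frac12\abs{I(v)}\abs{I(w)}\le\abs{I(vw)}\le2\abs{I(v)}\abs{I(w)}$ and $\abs{I(w^T)}\le2\abs{I(w)}$;
\item[(b)] $\abs{I(w)}/(4a^2)\le\abs{I(wa)}\le\abs{I(w)}/2$, and hence $\abs{I(w)}\le2^{-\abs w}$;
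\item[(c)] $\abs{I(w\,(h-1)\,1)}\le\abs{I(wh)}\le\abs{I(w)}/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q'\le q$ be the denominators of the last two convergents of $[0;w]$, with $q'=0$, $q=1$ for the empty word. We use the classical formulas
$$\abs{\psi_w'(y)}=(q+q'y)^{-2},\qquad\abs{I(w)}^{-1}=q(q+q'),$$
and the fact that $q$ is the same for $w$ and $w^T$. They show that $\abs{\psi_w'}/\abs{I(w)}$ and $\abs{I(w^T)}/\abs{I(w)}$ lie in $[\frac12,2]$, which gives (a). Part (b) follows from $\abs{I(wa)}^{-1}=(aq+q')((a+1)q+q')$. For (c), let $Q=hq+q'\ge2q+q'$. The reciprocals of the first two lengths are $Q(2Q-q)$ and $Q(Q+q)$, and
\[Q(2Q-q)\ge Q(Q+q)\ge(2q+q')(3q+q')\ge5q(q+q').\qedhere\]
\end{proof}

\subsection{Results on Hausdorff dimension}

For a set of words $X$ and $s>0$, write
$$Z_s(X)=\sum_{w\in X}\abs{I(w)}^s,\qquad X^T=\{w^T:w\in X\}.$$
By Lemma \ref{lengths}(a), $Z_s(X)$ is finite if and only if $Z_s(X^T)$ is. We say that an irrational $[a_0;a_1,a_2,\dots]$ is \emph{eventually in $X$} if, for some $p$, every factor of $a_pa_{p+1}\cdots$ belongs to $X$. The next two lemmas are standard covering and mass distribution arguments.

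\begin{lemma}\label{upper}
Let $X$ be a set of words with digits at most $N$ and $Z_s(X)<\infty$. Let $E$ be the set of irrationals that are eventually in $X$. Then $HD(E)\le s$. If $s\le1/2$, then $k(E)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
The set $E$ is a countable union of sets, indexed by an integer $a_0$ and a word $v$, each of which is covered for every $n$ by the intervals $a_0+I(vw)$ with $w\in X$, $\abs w=n$. The sum of the $s$-th powers of their lengths tends to $0$ as $n\to\infty$, so $HD(E)\le s$.

Suppose $s\le1/2$. For $0<r<1$, let $P_r$ be the set of $w\in X\cup X^T$ with $r/(4N^2)\le\abs{I(w)}\le r$. The series $Z_{1/2}(X\cup X^T)$ converges, so $r^{1/2}\,\#P_r\to0$ as $r\to0$. Take $x\in E$ and $j$ large. Read the digits of $x$ leftwards from $a_{j-1}$, and rightwards from $a_{j+1}$, each time until the interval of the word read has length at most $r$. By Lemma \ref{lengths}(b) this gives two words of $P_r$. Hence $\lambda_j(x)$ lies in
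$$\bigcup_{1\le a\le N}\ \bigcup_{v,w\in P_r}\bigl(I(v)+a+I(w)\bigr).$$
This set is closed, so it contains $k(x)$, and its measure is at most $2Nr(\#P_r)^2\to0$.
\end{proof}

\begin{lemma}\label{lower}
Let $A$ be a finite set of nonempty words, none a prefix of another, with $Z_s(A)\ge4$. Let $u_1,u_2,\dots$ be any words, possibly empty. Then there are integers $1\le j_1<j_2<\cdots$ such that the numbers
$$[0;w_1,\dots,w_{j_1},u_1,w_{j_1+1},\dots,w_{j_2},u_2,w_{j_2+1},\dots],\qquad w_i\in A,$$
form a set of Hausdorff dimension at least $s$.
\end{lemma}

\begin{proof}
Note that $s<1$, because $Z_1(A)\le1$. Choose the $j_n$ so large that $\prod_{i\le n}(\abs{I(u_i)}/2)\ge2^{-j_n}$. Let $v_j$ be the part of the expansion ending with the block $w_j$. By Lemma \ref{lengths}(a),
$$\abs{I(v_j)}\ge\pi_j:=\prod_{i\le j}\frac{\abs{I(w_i)}}4 .$$
Pick the $w_i$ independently, giving $w\in A$ the probability $\abs{I(w)}^s/Z_s(A)\le(\abs{I(w)}/4)^s$, and let $\nu$ be the law of the resulting number. A given choice of $w_1,\dots,w_j$ has probability at most $\pi_j^s$.

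Given $0<r<1$, stop at the first $j$ with $\pi_j\le r$. Each possible stopped word $v_j$ has probability at most $r^s$ and satisfies $\abs{I(v_j)}\ge\delta r$, where $\delta=\min_{w\in A}\abs{I(w)}/4$. No stopped word is a prefix of another, so their intervals have disjoint interiors. An open interval $J$ of length $r$ therefore meets at most $\delta^{-1}+2$ of them, and $\nu(J)\le(\delta^{-1}+2)\abs J^s$. By the mass distribution principle \cite[Chapter 4]{Fa}, a set carrying such a measure has dimension at least $s$.
\end{proof}

\subsection{The sets $W_t$ and $S_t$}\label{sets}

Denote by $I^-$ and $I^+$ the left and right endpoints of an interval $I$. For $w=a_1\cdots a_n$, a position $1\le j\le n$ and signs $\sigma,\tau\in\{-,+\}$, define
$$\lambda_j^{\sigma\tau}(w)=I(a_{j-1}\cdots a_1)^\sigma+a_j+I(a_{j+1}\cdots a_n)^\tau,\qquad m^{\sigma\tau}(w)=\max_j\lambda_j^{\sigma\tau}(w),$$
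with $m^{\sigma\tau}(\emptyset)=0$. For $t>0$ let
$$X_t^{\sigma\tau}=\{w:m^{\sigma\tau}(w)\le t\},\qquad W_t=X_t^{--},\qquad S_t=X_t^{++}.$$
We call the words of $S_t$ \emph{safe}. All digits occurring in these sets are at most $t$, and we have $S_t\subset W_t$ and $(X_t^{\sigma\tau})^T=X_t^{\tau\sigma}$. The following properties come directly from $I(vw)\subset I(v)$ and $\abs{I(w)}\le2^{-\abs w}$.

\begin{enumerate}
\item[(P1)] When a word is extended on either side, the value $\lambda^{--}$ at a given digit cannot decrease and $\lambda^{++}$ cannot increase. In particular $W_t$ is closed under taking factors. Likewise $X_t^{+-}$ is closed under taking prefixes.
\item[(P2)] If $w$ occupies the positions $p+1,\dots,p+n$ of the expansion of $x$, where $p\ge0$, then $\lambda_j^{--}(w)\le\lambda_{p+j}(x)\le\lambda_j^{++}(w)$. In particular, if $k(x)<t$ then $x$ is eventually in $W_t$.
\item[(P3)] If $w$ has at least $R$ digits to the left of position $j$, changing $\sigma$ changes $\lambda_j^{\sigma\tau}(w)$ by at most $2^{-R}$. The same holds on the right for $\tau$.
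\end{enumerate}

\section{Proof of the main theorem}

\subsection{Capping of words}

We first show that many words of $W_t$ can be made safe.

\begin{definition}
Let $X$ be a set of words closed under taking prefixes. A word $w\in X$ is \emph{wide} in $X$ if there are digits $a,b,h$ such that
$$wab\in X,\qquad wh\in X,\qquad a<h,\qquad(a,b)\ne(h-1,1).$$
The two-digit word $\gamma=(h-1)\,1$ is then called a \emph{cap} for $w$. The other words of $X$ are \emph{narrow}.
\end{definition}

\begin{lemma}\label{cap}
Let $t\ge3$ and $\sigma\in\{-,+\}$. If $w$ is wide in $X_t^{\sigma-}$ and $\gamma$ is a cap for $w$, then $w\gamma\in X_t^{\sigma+}$.
\end{lemma}

\begin{proof}
Take $a,b,h$ as in the definition, so that $a+1/b\le h-1/2$. Since
$$I(h)=\Bigl[\frac1{h+1},\frac1h\Bigr],\qquad I(\gamma)=\Bigl[\frac1h,\frac1{h-1/2}\Bigr],\qquad I(ab)^-=\frac1{a+1/b},$$
the interval $I(\gamma)$ lies between $I(h)$ and $I(ab)$. For any word $z$ the map $\psi_z$ is monotone, and so
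$$I(z\gamma)^+\le\max\{I(zh)^-,\,I(zab)^-\}.$$
Let $n=\abs w$ and $j\le n$, and take for $z$ the part of $w$ after position $j$. The words $w\gamma$, $wh$ and $wab$ coincide up to that position. Hence
$$\lambda_j^{\sigma+}(w\gamma)\le\max\{\lambda_j^{\sigma-}(wh),\,\lambda_j^{\sigma-}(wab)\}\le t.$$
At the two new positions,
$$\lambda_{n+1}^{\sigma+}(w\gamma)=I(w^T)^\sigma+(h-1)+1=\lambda_{n+1}^{\sigma-}(wh)\le t$$
and $\lambda_{n+2}^{\sigma+}(w\gamma)\le1+1+1\le t$.
\end{proof}

\begin{lemma}\label{narrow}
Let $X$ be closed under taking prefixes, with digits at most $N$, and let $s\ge1/2$. For a word $w$, let $\mathcal N(w)$ be the set of words $v\in X$ beginning with $w$ such that every prefix of $v$ of length at least $\abs w$, including $v$ itself, is narrow. Then
$$Z_s(\mathcal N(w))\le C\abs{I(w)}^s,\qquad C=10(N+1).$$
\end{lemma}

\begin{proof}
We prove the bound for the words of $\mathcal N(w)$ of length at most $\abs w+n$, for all $w$ at once, by induction on $n$. Those of length at most $\abs w+1$ contribute at most $(N+1)\abs{I(w)}^s$, which settles $n\le1$.

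If there are longer ones, then $w$ is narrow. Let $h$ be the largest digit with $wh\in X$. By narrowness, each longer word lies in $\mathcal N(wh)$ or, if $h\ge2$, in $\mathcal N(w\,(h-1)\,1)$. By the induction hypothesis and Lemma \ref{lengths}(b),(c), these words contribute at most
$$\max\{2^{-s},\,2\cdot5^{-s}\}\,C\abs{I(w)}^s\le\tfrac2{\sqrt5}\,C\abs{I(w)}^s\le\tfrac9{10}\,C\abs{I(w)}^s.$$
As $N+1=C/10$, the induction is complete.
\end{proof}

\begin{corollary}\label{transfer}
Let $t\ge3$ and $s\ge1/2$. If $Z_s(W_t)=\infty$, then $Z_s(S_t)=\infty$.
\end{corollary}

\begin{proof}
Fix a sign $\sigma$, let $X=X_t^{\sigma-}$ and $N=\lfloor t\rfloor$, and let $O$ be the set of wide words of $X$. A narrow word with no wide prefix lies in $\mathcal N(\emptyset)$. Any other narrow word lies in $\mathcal N(wa)$, where $w$ is its longest wide prefix and $a$ is the next digit. So Lemma \ref{narrow} gives
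$$Z_s(X)\le C+(1+NC)\,Z_s(O).$$
Choose a cap $\gamma$ for each $w\in O$. By Lemma \ref{cap}, $w\mapsto w\gamma$ is an injection of $O$ into $X_t^{\sigma+}$, and $\abs{I(w\gamma)}\ge\abs{I(w)}/(16N^2)$ by Lemma \ref{lengths}(b). Therefore $Z_s(X_t^{\sigma-})=\infty$ implies $Z_s(X_t^{\sigma+})=\infty$. Use this with $\sigma=-$, transpose, and use it with $\sigma=+$: the divergence passes along
\[W_t=X_t^{--},\qquad X_t^{-+},\qquad X_t^{+-},\qquad X_t^{++}=S_t.\qedhere\]
\end{proof}

\subsection{Dimension estimates}

The set $T$ enters through two propositions. The first says that the safe words carry all the dimension, and the second that their values are dense in $T$.

\begin{proposition}\label{many}
If $t\in\overline T$ and $s=\max\{D(t),1/2\}$, then $Z_s(S_t)=\infty$.
\end{proposition}

\begin{proof}
Since $t\ge3$, by Corollary \ref{transfer} it is enough to show that $Z_s(W_t)=\infty$. Suppose not. Then $\sum_{w\in W_t,\,\abs w=n}(2\abs{I(w)})^s<1$ for some $n\ge1$. Only finitely many words of length $n$ lie in $W_{t+1}$, so for some $t'>t$ the sets $W_{t'}$ and $W_t$ have the same words of length $n$. Thus, for some $0<s'<s$,
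$$\kappa:=\sum_{w\in W_{t'},\,\abs w=n}(2\abs{I(w)})^{s'}<1.$$
Cut each word of $W_{t'}$ into blocks of length $n$ and a shorter remainder, for which there are finitely many possibilities. By (P1) and Lemma \ref{lengths}(a), $Z_{s'}(W_{t'})$ is at most a constant times $\sum_j\kappa^j$, so it is finite.

Every $x$ with $k(x)<t'$ is eventually in $W_{t'}$. Lemma \ref{upper} then gives $D(t)\le s'<s$, which forces $s=1/2$. But now the same lemma shows that $L\cap(-\infty,t')$ has measure zero, contrary to $t\in\overline T$.
\end{proof}

\begin{proposition}\label{dense}
If the interval $(\alpha,\beta)$ meets $T$, there is a word $u$ with
$$\alpha<m^{--}(u)\le m^{++}(u)<\beta.$$
\end{proposition}

\begin{proof}
We may assume $(\alpha,\beta)\subset T$. Fix $t\in(\alpha,\beta)$, so that $t>3$, and an integer $R\ge1$ with $t+2^{1-R}<\beta$. Let $F$ be the set of words of length $2R$ that are wide in $W_t$, and let $Y$ be the set of words of $W_t$ with no factor in $F$.

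Since $W_t$ is closed under taking factors, a suffix of a wide word is wide. So a word of $Y$ has no wide prefix of length $2R$ or more. Apart from finitely many words, $Y$ is therefore contained in the union of the finitely many sets $\mathcal N(w)$ with $w\in W_t$, $\abs w=2R$. By Lemma \ref{narrow}, $Z_{1/2}(Y)$ and $Z_{1/2}(Y^T)$ are finite. As $(\alpha,t)\subset L$ has positive measure, Lemma \ref{upper} yields an $x$ with $k(x)\in(\alpha,t)$ that is neither eventually in $Y$ nor eventually in $Y^T$.

This $x$ is eventually in $W_t=W_t^T$. Hence words of $F$, and also words of $F^T$, occur arbitrarily far in its expansion. So do words with $m^{--}>\alpha$, by (P2) and (P3), because $k(x)>\alpha$. We can thus find a factor of the expansion of the form
$$v=e^Tv_0f\in W_t,\qquad e,f\in F,\qquad m^{--}(v_0)>\alpha.$$
Let $\gamma_e$ and $\gamma_f$ be caps for $e$ and $f$, and put
$$u=(e\gamma_e)^T\,v_0\,(f\gamma_f).$$
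By (P1), $m^{--}(u)>\alpha$.

It remains to bound $\lambda^{++}$ at each position of $u$. Each of the last $R+2$ positions corresponds to a position $i>R$ of $f\gamma_f$. By (P1), (P3) and Lemma \ref{cap}, the value there is at most
$$\lambda_i^{++}(f\gamma_f)\le\lambda_i^{-+}(f\gamma_f)+2^{-R}\le t+2^{-R}.$$
By transposition, the same bound holds at the first $R+2$ positions. Any other position lies in $v$ and has at least $R$ digits of $v$ on each side, so the value there is at most $m^{--}(v)+2^{1-R}$. Hence $m^{++}(u)\le t+2^{1-R}<\beta$.
\end{proof}

\subsection{Building subsets of $k^{-1}(\eta)$ from safe words}

Let $\eta\in\overline T$, put $s_0=\max\{D(\eta),1/2\}$ and take $0<s<s_0$. Let $A_n$ be the finite set of words of length $n$ in $S_\eta$. By Proposition \ref{many},
$$\infty=\sum_nZ_{s_0}(A_n)\le\sum_n2^{-n(s_0-s)}Z_s(A_n).$$
So one of these sets, which we call $A$, satisfies $Z_s(A)\ge4$ and hence the hypotheses of Lemma \ref{lower}.

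For each $n\ge1$, Proposition \ref{dense} provides a word $u_n$ with
$$\eta-1/n<m^{--}(u_n)\le m^{++}(u_n)<\eta+1/n.$$
Let $x$ be any of the numbers built in Lemma \ref{lower} from $A$ and these words. By (P2), $\lambda_j(x)\le\eta$ along the blocks from $A$, while the maximum of $\lambda_j(x)$ along $u_n$ is within $1/n$ of $\eta$. Hence $k(x)=\eta$, and we get
$$HD(k^{-1}(\eta))\ge s.$$

Now apply Lemma \ref{lower} with all $u_n$ empty, and let $x$ be a concatenation of words of $A$. If $z$ is the part of a block that follows the digit $a_j$, then $[0;a_{j+1},a_{j+2},\dots]=\psi_z(y)$ for some $y\in[\frac1{N+1},\frac{N+1}{N+2}]$, where $N=\lfloor\eta\rfloor$. There are finitely many such $z$, and each $\psi_z$ is strictly monotone on $[0,1]$. So $\psi_z(y)\le I(z)^+-\delta$ for some $\delta>0$ depending only on $A$ and $N$. Since the blocks are safe, $k(x)\le\eta-\delta$, and we get
$$HD(k^{-1}((-\infty,\eta)))\ge s.$$

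Letting $s\to s_0$, we see that $k^{-1}(\eta)$ and $k^{-1}((-\infty,\eta))$ both have dimension at least $D(\eta)$. Both are subsets of $k^{-1}((-\infty,\eta])$, so the first part of Theorem \ref{main} follows.

For the second part we use a word of Proposition \ref{dense} as a marker.

\begin{proposition}\label{strict}
If the interval $(\alpha,\beta)$ meets $T$, then $D(\alpha)<D(\beta)$.
\end{proposition}

\begin{proof}
Take $t\in T\cap(\alpha,\beta)$ and let $s=\max\{D(t),1/2\}$. Since $T$ is open, $(t,\beta)$ meets $T$, and Proposition \ref{dense} gives a word $u$ with $t<m^{--}(u)\le m^{++}(u)<\beta$. By (P1), $u$ is not a factor of any word of $S_t$.

By Proposition \ref{many}, $Z_s(S_t)=\infty$. The divergence persists on the words whose lengths lie in a suitable residue class modulo $\abs u$. Using Lemma \ref{lengths}(a), choose a finite set $B\subset S_t$ of such words so large that
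$$A=\{wu:w\in B\}$$
satisfies $Z_s(A)>4$. No word of $A$ is a prefix of another. Indeed, if $wu$ were a proper prefix of $w'u$, then $\abs{w'}\ge\abs w+\abs u$, and $u$ would be a factor of $w'$.

As $A$ is finite, $Z_{s'}(A)\ge4$ for some $s'>s$. By (P2), every concatenation $x$ of words of $A$ has $k(x)\le\beta$. Lemma \ref{lower}, with all $u_n$ empty, now gives
\[D(\beta)\ge s'>s\ge D(t)\ge D(\alpha).\qedhere\]
\end{proof}

If points of $T$ accumulate at $\eta$ from the left, then $(t,\eta)$ meets $T$ for every $t<\eta$. If they accumulate from the right, then $(\eta,t)$ meets $T$ for every $t>\eta$. Finally, $(\alpha,\beta)$ meets $T$ whenever $\alpha<\beta$ both lie in $T$, or both lie in an interval contained in $\overline T$. So Proposition \ref{strict} gives all the remaining assertions of Theorem \ref{main}. \qed

\end{document}
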